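\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1}\ }

\begin{document}

\title[Trace invariants and commutators]{Semiclassical trace invariants and quantum normal forms: a proof by commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the semiclassical trace invariants of a non-degenerate periodic trajectory determine its quantum Birkhoff canonical form. The proof never computes the trace of the canonical form. It uses the leading term of the trace formula, the cyclicity of the trace and a Vandermonde determinant, and it is the same for trajectories of every type.
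\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be $\bbR^{n+1}$ or a compact manifold of dimension $n+1$, and let $H$ be a self-adjoint elliptic semiclassical pseudodifferential operator on $X$ with a classical symbol whose leading term, $H_0$, is proper. The basic example is a Schr\"odinger operator with a confining potential. Let $\gamma$ be a periodic trajectory of $H_0$ on a regular level set $H_0=E$, with primitive period $T$ and action $S$. Its linear Poincar\'e map, $P_\gamma$, has eigenvalues $\lambda_1^{\pm1},\dots,\lambda_n^{\pm1}$, and we call $\gamma$ \emph{non-degenerate} if
\begin{equation}\label{nd}
\lambda^\mu=\lambda_1^{\mu_1}\cdots\lambda_n^{\mu_n}\neq1\qquad\text{for all }\mu\in\bbZ^n\setminus\{0\}.
\end{equation}
If $|\lambda_j|=1$ then, on the corresponding symplectic plane, $P_\gamma$ is the time one flow of $\theta_j(x_j^2+\xi_j^2)/2$ in suitable symplectic coordinates. The eigenvalues fix the \emph{rotation angle} $\theta_j\in\bbR/2\pi\bbZ$ up to sign. For an elliptic trajectory, (\ref{nd}) says that $\theta_1,\dots,\theta_n,2\pi$ are rationally independent.

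Take $\phi\in C_0^\infty(\bbR)$ supported near $rT$, $r\geq 1$, and put $\psi(u)=\int\phi(s)e^{isu}ds$. The $r$-th iterate of $\gamma$ contributes to the Gutzwiller trace, $\Tr\psi((E-H)/\hbar)$, an asymptotic series
\begin{equation}\label{exp}
e^{irS/\hbar}\sum_{k=0}^\infty a_{k,r}(\phi)\,\hbar^k
\end{equation}
(see \cite{gut}, \cite{pu}). The \emph{trace invariants} $a_{k,r}$, in which we include the Maslov factor, are distributions supported at $rT$.

For the wave trace, the relation between such expansions and periodic trajectories goes back to \cite{co}, \cite{ch} and \cite{dg}. Guillemin \cite{gu} and Zelditch \cite{ze1}, \cite{ze2} showed that the wave invariants of the iterates of $\gamma$ determine a Birkhoff canonical form for the operator. The semiclassical statement below is due to Iantchenko, Sj\"ostrand and Zworski \cite{isz}. It is the main theorem of Guillemin and Paul \cite{gp}, who gave a second proof for elliptic trajectories.

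\begin{theorem}\label{main}
Let $\gamma$ be non-degenerate, of any type. The invariants $a_{0,r}$, $r\geq1$, determine $T$ and the eigenvalues of $P_\gamma$. Given the signs of the rotation angles, the invariants $a_{k,r}$, $k\geq0$, $r\geq1$, determine the microlocal Birkhoff canonical form of $H$ at $\gamma$ to all orders, and hence also the classical one.
\end{theorem}

Two conventions of the earlier proofs are made explicit here. First, the signs of the $\theta_j$ are given: they are fixed in \cite[Theorem 1]{isz} by the normalization $0<\theta_j<\pi$, and in \cite[\S6]{gp} the angles are treated as known. Second, the $a_{k,r}$ are distributions, as in \cite{isz} and \cite[\S6]{gp}, although the introduction of \cite{gp} mentions only test functions which are constant near $rT$. We will see that the theorem is false if either convention is dropped.

Both earlier proofs compute the whole series (\ref{exp}) from the canonical form and then invert the result. In \cite{isz} the computation goes through the quantum monodromy operator of \cite{sz}, its normal form \cite{is}, and a separate trace for each type of block of $P_\gamma$. In \cite{gp} it goes through a sum over the Hermite basis and Zelditch's differential operators in the angles. The inversion uses Kronecker's theorem and, for the eigenvalues, a theorem of Fried \cite{fr}.

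We keep from these proofs the induction on the degree, but use none of the tools just listed. If two canonical forms first differ in degree $d$, Duhamel's formula expresses the difference of their traces through the trace of a single observable. Its leading term is found by moving annihilation operators around the trace, and is a polynomial in the numbers $(\lambda_j^r-1)^{-1}$. A Vandermonde determinant shows that it cannot vanish for all $r$. The device of moving an operator around the trace is borrowed from Gaudin's proof \cite{ga} of Wick's theorem for Gibbs states; the same identity governs the twisted traces of deformation quantization \cite{fe}. Traces with observables were used for a different inverse problem in \cite{hp}, where they are computed from the canonical form.

In section 2 we define the canonical form and, for completeness, give the standard proof that it exists. The new argument is in section 3, and section 4 deduces Theorem \ref{main} from it. Section 5, which is not needed for the proof, discusses the two conventions. We take for granted the semiclassical calculus (composition, Egorov's theorem and the quantization of exact symplectomorphisms, see \cite{gs}, \cite{zw}) and the trace formula as stated in Theorem \ref{gutz}. Errors which are $O(\hbar^\infty)$ are usually omitted.

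\section{The Birkhoff canonical form theorem}

Let $S^1=\bbR/T\bbZ$ and $D_t=-i\hbar\partial_t-S/T$. On $T^*(\bbR^n\times S^1)$ we use coordinates $(x,\xi,t,\tau)$, where $\tau$ is the symbol of $D_t$. The circle $x=\xi=\tau=0$ then has action $S$, and we call it $\gamma$ as well.

Give $x,\xi$ weight $1$ and $\tau,\hbar$ weight $2$, as in \cite[\S4]{gp}. Let $\Psi_k$ be the space of pseudodifferential operators, defined microlocally near $\gamma$, for which the Taylor series of the Weyl symbol along $\gamma$ has only terms of weight $\geq k$. For $k\leq0$ this is no condition. The composition formula gives
\[
\Psi_k\Psi_l\subset\Psi_{k+l},\qquad [\Psi_k,\Psi_l]\subset\hbar\Psi_{k+l-2}.
\]

Fix a real quadratic form $q_t(x,\xi)$, smooth in $t\in S^1$, whose linear flow $M(t)$ has $M(T)$ symplectically conjugate to $P_\gamma$. (Step 1 below produces one.) For a real constant $c$ put
\[
L=D_t+q_t^w+c\hbar,
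\]
where $w$ denotes Weyl quantization. Choose $\omega_j\in\bbC$ with $e^{iT\omega_j}=\lambda_j$, and non-zero complex linear forms $\ell_j^\pm$ with $\ell_j^\pm\circ M(T)=\lambda_j^{\pm1}\ell_j^\pm$. The linear forms $e^{\pm i\omega_jt}\,\ell_j^\pm\circ M(t)^{-1}$ are $T$-periodic in $t$. Let $b_j^\pm$ be their quantizations. Since $M(T)$ is symplectic with simple eigenvalues, we can scale the $\ell_j^\pm$ so that
\begin{equation}\label{ccr}
[b_j^-,b_k^+]=\hbar\delta_{jk},\qquad [b_j^\pm,b_k^\pm]=0,\qquad [L,b_j^\pm]=\pm\hbar\omega_jb_j^\pm .
\end{equation}
Finally let $I_j=b_j^+b_j^-$ and, for $\alpha\in\bbN^n$,
\[
N_\alpha=(b^+)^\alpha(b^-)^\alpha=\prod_jI_j(I_j-\hbar)\cdots(I_j-(\alpha_j-1)\hbar).
\]

\begin{theorem}\label{bcf}
There are a Fourier integral operator $V$, microlocally unitary near $\gamma$, and constants $c\in[0,2\pi/T)$ and $c_{\alpha lm}$ such that, to infinite order along $\gamma$,
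\begin{equation}\label{nf}
VHV^{-1}\sim E+L+\sum_{|\alpha|+l+m\geq2}c_{\alpha lm}N_\alpha L^l\hbar^m .
\end{equation}
\end{theorem}

The right hand side is the \emph{microlocal Birkhoff canonical form}, and its leading symbol is the classical one. We call $|\alpha|+l+m$ the \emph{degree} of a term. In the elliptic case one chooses real representatives of the angles and takes $q=\sum\theta_j(x_j^2+\xi_j^2)/2T$. The $b_j^\pm$ are then the usual creation and annihilation operators, and (\ref{nf}) is the power series in $D_t$, $\hbar$ and the harmonic oscillators $I_j+\hbar/2$ considered in \cite{gp}, written in another basis.

\begin{proof}
There are three steps.

\step{1} By Weinstein's neighborhood theorem for isotropic submanifolds \cite{we}, a neighborhood of the trajectory is symplectomorphic to a neighborhood of the circle, with $t$ as the time along it. On $\gamma$ we have $dH_0=d\tau$, so $H_0=E+\tau+q'_t(x,\xi)$ up to terms of weight $\geq3$, with $q_t'$ quadratic. If $M'$ is the flow of $q'$ then $M'(T)$ represents $P_\gamma$, so $M(T)=K_0M'(T)K_0^{-1}$ with $K_0$ symplectic. Hence $K(t)=M(t)K_0M'(t)^{-1}$ is $T$-periodic, and the symplectomorphism
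\[
(z,t,\tau)\mapsto\bigl(K(t)z,\ t,\ \tau+q'_t(z)-q_t(K(t)z)\bigr),\qquad z=(x,\xi),
\]
replaces $q'$ by $q$. The composite map preserves the action of $\gamma$, so it is exact and has a microlocally unitary quantization. This conjugates $H$ to $E+D_t+q_t^w+\hbar c(t)$ modulo $\Psi_3$, with $c(t)$ real. A further conjugation by a function $e^{if(t)}$ on $S^1$ subtracts $f'$ from $c(t)$, and makes it a constant in $[0,2\pi/T)$. So we may assume $H\equiv E+L$ modulo $\Psi_3$.

\step{2} The monomials $W=(b^+)^\alpha(b^-)^\beta L^l\hbar^m$ of weight $k$ form a basis of $\Psi_k/\Psi_{k+1}$ over $C^\infty(S^1)$, and
\[
\tfrac i\hbar[L,f(t)W]=\bigl(f'+i\omega\cdot(\alpha-\beta)f\bigr)W .
\]
If $\alpha\neq\beta$, the operator acting on $f$ is invertible on $C^\infty(S^1)$, by (\ref{nd}). If $\alpha=\beta$, its kernel consists of the constants and its image of the functions of mean zero. Thus $\Psi_k/\Psi_{k+1}$ is the direct sum of the image of $\frac i\hbar[L,\cdot]$ and its kernel, and the kernel is spanned over $\bbC$ by the $N_\alpha L^l\hbar^m$ of weight $k$. Both summands are stable under taking adjoints.

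\step{3} Let $G\in\Psi_3$ be self-adjoint. Its Hamiltonian flow fixes $\gamma$, so Taylor's formula and Egorov's theorem give $e^{iG/\hbar}He^{-iG/\hbar}\sim\sum_j\frac1{j!}(\frac i\hbar\operatorname{ad}G)^jH$ along $\gamma$. Adding $G_k\in\Psi_k$ to $G$ changes this series by $-\frac i\hbar[L,G_k]$ modulo $\Psi_{k+1}$. By Step 2 we can choose self-adjoint $G_3,G_4,\dots$ in turn so that the term of each weight lies in the kernel. Borel's lemma provides $G\sim\sum G_k$ with a real, compactly supported symbol.
\end{proof}

\section{The variation of the trace invariants}

Fix $r\geq1$, a small open interval $J$ around $rT$ and a small tubular neighborhood $\Omega$ of $\gamma$. An \emph{observable} will be a smooth family $A=A(s)$ of pseudodifferential operators with a classical symbol compactly supported in $J\times\Omega$. Put
\[
U(s)=e^{-is(H-E)/\hbar},\qquad \langle A\rangle=e^{-irS/\hbar}\int\Tr\bigl(A(s)U(s)\bigr)\,ds .
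\]
We quote the Gutzwiller formula in the following form.\footnote{See \cite{pu}, \cite{sz} and, for the observable and the subprincipal symbol, \cite[\S2]{crr}. The formula is usually written for $A(s)=\phi(s)A$. It is a stationary phase expansion in which $s$ is a variable of integration and the observable enters only through the amplitude, so it applies equally to families $A(s)$ and is uniform in parameters.}

\begin{theorem}\label{gutz}
$\langle A\rangle$ has an asymptotic expansion in non-negative integer powers of $\hbar$, which vanishes if $A(s)=0$ near $s=rT$. Its leading term is
\begin{equation}\label{lead}
C_r\int_0^TA_0(rT,\gamma(t))\,dt,\qquad C_r=\frac{i^{\sigma_r}\exp\bigl(-ir\int_0^T H_{\rm sub}(\gamma(t))\,dt\bigr)}{|\det(1-P_\gamma^r)|^{1/2}},
\end{equation}
where $A_0$ is the leading symbol of $A$, $H_{\rm sub}$ is the subprincipal symbol of $H$, and $\sigma_r\in\bbZ$. The expansion is uniform when $H$, $\gamma$ and $A$ depend smoothly on a parameter in a compact set.
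\end{theorem}

The $a_{k,r}(\phi)$ are the coefficients of $\langle\phi B\rangle$, where $B$ is a microlocal cut-off equal to the identity near $\gamma$. They depend only on $H$ near $\gamma$ and are unchanged by conjugation by $V$. So from now on we work on $\bbR^n\times S^1$ and assume $H\equiv E+L$ modulo $\Psi_3$. (To have a global operator, regard a ball in $\bbR^n$ as part of a torus and extend $H$ elliptically. Operators such as $b_j^\pm$ are cut off away from $\gamma$.)

We may also take $S=0$. Indeed, when $S/\hbar\in2\pi\bbZ$, conjugation by $e^{iSt/(T\hbar)}$ removes the constant $S/T$ from $D_t$, and the coefficients of an asymptotic expansion can be read off along any sequence $\hbar\to0$.

Let $H$ and $\tilde H$ be two such operators with the same $T$ and $q$, and let
\[
H_\epsilon=H+\epsilon Q,\qquad Q=\tilde H-H,\qquad 0\leq\epsilon\leq1 .
\]
All the $H_\epsilon$ have $\gamma$ as a trajectory, with the same period and linear Poincar\'e map. By uniformity $C_r$ is continuous in $\epsilon$, so $i^{\sigma_r}$ is constant, and
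\begin{equation}\label{Ceps}
C_r(H_\epsilon)=e^{-i\epsilon rT(\tilde c-c)}C_r(H).
\end{equation}
The main result of this section is the following formula.

\begin{theorem}\label{var}
Suppose that $\tilde c=c$ and that, for some $d\geq2$,
\begin{equation}\label{Q}
\tilde H-H\equiv\sum_{|\alpha|+l\leq d}\rho_{\alpha l}\,N_\alpha L^l\hbar^{d-|\alpha|-l}\pmod{\Psi_{2d+1}}
\end{equation}
with constants $\rho_{\alpha l}$. Then
\[
(\tilde a_{d-1,r}-a_{d-1,r})(\phi)=-iTC_r\sum_{|\alpha|+l\leq d}\frac{\alpha!\,\rho_{\alpha l}}{\prod_j(\lambda_j^r-1)^{\alpha_j}}\,(-i\partial_s)^l(s\phi)\Big|_{s=rT}.
\]
\end{theorem}

We will deduce it from:

\begin{proposition}\label{wick}
If $J$ and $\Omega$ are small enough, the following hold, uniformly in parameters as in Theorem \ref{gutz}.

\smallskip
\noindent i. If $k\geq0$ and $A(s)\in\Psi_k$ for all $s$, then $\langle A\rangle=O(\hbar^{\lceil k/2\rceil})$.

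\smallskip
\noindent ii. $\langle A\,(H-E)\rangle=-i\hbar\langle\partial_sA\rangle$.

\smallskip
\noindent iii. $\displaystyle\langle\phi N_\alpha\rangle=\hbar^{|\alpha|}\,\frac{TC_r\,\alpha!\,\phi(rT)}{\prod_j(\lambda_j^r-1)^{\alpha_j}}+O(\hbar^{|\alpha|+1})$ for $\phi\in C_0^\infty(J)$.
\end{proposition}

By i, observables which agree microlocally near $\gamma$ have the same expansion. For this reason the cut-off $B$ is omitted in iii and in similar expressions below.

\begin{proof}[Proof that Proposition \ref{wick} implies Theorem \ref{var}]
Let a subscript $\epsilon$ refer to $H_\epsilon$. Duhamel's formula and the cyclicity of the trace give
\[
\frac{d}{d\epsilon}\Tr\bigl(BU_\epsilon(s)\bigr)=-\frac i\hbar\int_0^s\Tr\bigl(Q\;U_\epsilon(s')BU_\epsilon(-s')\;U_\epsilon(s)\bigr)\,ds' .
\]
By Egorov's theorem, $U_\epsilon(s')BU_\epsilon(-s')$ is again a cut-off equal to the identity near $\gamma$. It is supported in $\Omega$ if the support of $B$ is small enough. Hence
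\begin{equation}\label{duh}
\frac d{d\epsilon}\langle\phi B\rangle_\epsilon=-\frac i\hbar\langle s\phi\,Q\rangle_\epsilon .
\end{equation}
Since $L\equiv H_\epsilon-E$ modulo $\Psi_3$, we may replace $L$ by $H_\epsilon-E$ in (\ref{Q}). By i and ii, the right hand side of (\ref{duh}) is then
\[
-i\sum_{|\alpha|+l\leq d}\rho_{\alpha l}\,\hbar^{d-1-|\alpha|}\bigl\langle(-i\partial_s)^l(s\phi)\,N_\alpha\bigr\rangle_\epsilon+O(\hbar^d).
\]
Now apply iii and integrate over $0\leq\epsilon\leq1$. By (\ref{Ceps}), $C_r$ does not depend on $\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wick}]
Assertion ii is an integration by parts, since $(H-E)U=i\hbar\partial_sU$. We prove i and iii in three steps.

\step{1} Put $g_j^\pm(s)=b_j^\pm-U(s)b_j^\pm U(-s)$. Then $g_j^\pm U=b_j^\pm U-Ub_j^\pm$, so the cyclicity of the trace gives
\begin{equation}\label{cyc}
\langle A\,g_j^\pm\rangle=\langle[A,b_j^\pm]\rangle .
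\end{equation}
By Egorov's theorem, the leading symbol of $U(s)b_j^\pm U(-s)$ is that of $b_j^\pm$ composed with the flow of $H_0$ at time $-s$. Modulo $\Psi_2$, only its linear part in $(x,\xi)$ at $\tau=0$ matters, and this is computed from the linear flow of $q$. By the definition of $b_j^\pm$ we get
\begin{equation}\label{ego}
g_j^\pm(s)\equiv(1-e^{\mp is\omega_j})\,b_j^\pm\pmod{\Psi_2}.
\end{equation}
At $s=rT$ the factor is $1-\lambda_j^{\mp r}\neq0$, so we may assume it does not vanish on $J$.

\step{2} We prove i by dividing $A$ by the $g_j^\pm$ and $H-E$. Let $u$ and $v$ be the columns of leading symbols of the $b_j^\pm$ and of the $g_j^\pm$. By (\ref{ego}) and Taylor's formula there is a smooth matrix $\Gamma$ on $J\times\Omega$ with
\[
\begin{pmatrix}v\\ H_0-E\end{pmatrix}=\Gamma\begin{pmatrix}u\\ \tau\end{pmatrix},\qquad
\Gamma|_{J\times\gamma}=\begin{pmatrix}\operatorname{diag}(1-e^{\mp is\omega_j})&*\\0&1\end{pmatrix}.
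\]
For $J$ and $\Omega$ small, $\Gamma$ is invertible, and the lower left block of $\Gamma^{-1}$ vanishes on $J\times\gamma$, that is, has weight $\geq1$.

Let $A(s)\in\Psi_k$ with $k\geq1$. Taylor's formula gives $A_0=y\cdot u+y_0\tau$, with $y$ of weight $\geq k-1$ and $y_0$ of weight $\geq k-2$. Using $\Gamma^{-1}$ we rewrite this as a combination of $v$ and $H_0-E$, and the coefficients still have weights $\geq k-1$ and $\geq k-2$. Multiply them by a function in $C_0^\infty(J\times\Omega)$ equal to $1$ on the support of $A_0$, and quantize. This gives observables $A_j^\pm\in\Psi_{k-1}$ and $A',A''\in\Psi_{k-2}$ with
\[
A=\sum_{j,\pm}A_j^\pm g_j^\pm+A'(H-E)+\hbar A''.
\]
By (\ref{cyc}) and ii,
\[
\langle A\rangle=\hbar\Bigl\langle\sum_{j,\pm}\hbar^{-1}[A_j^\pm,b_j^\pm]-i\partial_sA'+A''\Bigr\rangle ,
\]
and the observable on the right is in $\Psi_{k-2}$. Every observable has $\langle\,\cdot\,\rangle=O(1)$ by Theorem \ref{gutz}, so i follows by induction on $k$.

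\step{3} For $\alpha=0$, iii is (\ref{lead}). Suppose $\alpha_j\geq1$, let $e_j$ be the $j$-th basis vector, and take
\[
A=\frac{\phi(s)}{1-e^{is\omega_j}}\,(b^+)^\alpha(b^-)^{\alpha-e_j}.
\]
By (\ref{ego}), $Ag_j^-\equiv\phi N_\alpha$ modulo $\Psi_{2|\alpha|+1}$. By (\ref{ccr}), $[(b^+)^\alpha,b_j^-]=-\hbar\alpha_j(b^+)^{\alpha-e_j}$. So (\ref{cyc}) and i give
\[
\langle\phi N_\alpha\rangle=\hbar\alpha_j\Bigl\langle\frac{\phi(s)}{e^{is\omega_j}-1}\,N_{\alpha-e_j}\Bigr\rangle+O(\hbar^{|\alpha|+1}),
\]
and iii follows by induction on $|\alpha|$.
\end{proof}

\section{The recovery of the canonical form from the trace invariants}

We now prove Theorem \ref{main}. By Vandermonde's determinant, if $z_1,\dots,z_N$ are distinct non-zero complex numbers, then
\begin{equation}\label{vdm}
\sum_i\kappa_iz_i^r=0\ \text{ for }r=1,\dots,N\quad\Longrightarrow\quad\kappa_1=\dots=\kappa_N=0 .
\end{equation}
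By (\ref{nd}), the numbers $\lambda^\mu$, $\mu\in\bbZ^n$, are distinct.

\step{1} \emph{The eigenvalues.} Since $a_{0,r}(\phi)=TC_r\phi(rT)$, the leading invariants determine $T$ and the sequence
\[
|C_r|^{-4}=\det(1-P_\gamma^r)^2=\prod_j\bigl(6-4\lambda_j^r-4\lambda_j^{-r}+\lambda_j^{2r}+\lambda_j^{-2r}\bigr)=\sum_\mu\kappa_\mu(\lambda^\mu)^r .
\]
Here $\mu$ runs over $\{-2,\dots,2\}^n$, and $\kappa_\mu=6^{n_0}(-4)^{n_1}$ if $\mu$ has $n_0$ entries equal to $0$ and $n_1$ entries equal to $\pm1$. By (\ref{vdm}), the sequence determines the set of pairs $(\lambda^\mu,\kappa_\mu)$. The eigenvalues $\lambda_j^{\pm1}$ are exactly the $\lambda^\mu$ for which $\kappa_\mu=-4\cdot6^{n-1}$. (This is an easy case of the result of \cite{fr}.)

\step{2} \emph{The constant $c$.} Let $(H,\gamma)$ and $(\tilde H,\tilde\gamma)$ have the same invariants and the same signs of their rotation angles. A symplectic matrix with simple eigenvalues is determined, up to symplectic conjugacy, by its eigenvalues and rotation angles. So, by Step 1, we can use the same $T$, $q$ and $b_j^\pm$ for both operators. Put both in the form (\ref{nf}), by any choice of $V$ and $\tilde V$. Since $\tilde a_{0,1}=a_{0,1}$, (\ref{Ceps}) gives $e^{iT(\tilde c-c)}=1$, and so $\tilde c=c$.

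\step{3} \emph{The higher coefficients.} Suppose the two canonical forms differ, and let $d\geq2$ be the lowest degree in which they do. Then (\ref{Q}) holds, with the $\rho_{\alpha l}$ not all zero. For each $l$ consider the polynomial
\begin{equation}\label{fl}
f_l(z_1,\dots,z_n)=\sum_{|\alpha|\leq d-l}\alpha!\,\rho_{\alpha l}\prod_j(z_j-1)^{d-\alpha_j}.
\end{equation}
The derivatives of $s\phi$ at $rT\neq0$ can be prescribed freely, so Theorem \ref{var} gives $f_l(\lambda_1^r,\dots,\lambda_n^r)=0$ for all $l$ and all $r\geq1$. Expanding $f_l$ in the monomials $z^\mu$ and applying (\ref{vdm}), we get $f_l=0$. The products in (\ref{fl}) are linearly independent, so every $\rho_{\alpha l}$ vanishes. This contradiction proves Theorem \ref{main}. \qed

\medskip
Taking $\tilde H=H$ shows that the canonical form does not depend on $V$. Note also that $f_l$ has at most $(d+1)^n$ monomials. So, once the terms of lower degree are known, those of degree $d$ are determined by the $a_{d-1,r}$ with $r\leq(d+1)^n$.

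\section{What the trace invariants do not determine}

We begin with the signs of the rotation angles. Let $H=E+L$ near $\gamma$, with $q=\sum\theta_j(x_j^2+\xi_j^2)/2T$ and $S=0$. Use the cut-off $B=\chi(D_t)\prod\chi(I_j)$, where $\chi\in C_0^\infty(\bbR)$ equals $1$ near $0$. The trace of $BU(s)$ is then a product of $n+1$ sums. Poisson summation in the first and repeated summation by parts in the others give
\begin{equation}\label{model}
\langle\phi B\rangle=T\phi(rT)\,e^{-irTc}\prod_j\frac1{2i\sin(r\theta_j/2)}+O(\hbar^\infty).
\end{equation}
Changing the signs of two of the $\theta_j$ therefore preserves all the $a_{k,r}$, while it changes the symplectic conjugacy class of $P_\gamma$. So for $n\geq2$ the signs cannot be omitted from Theorem \ref{main}.

For $n=1$ they can. By (\ref{Ceps}), formula (\ref{model}) gives $a_{0,r}$ for every elliptic trajectory. A single change of sign would thus require $e^{irT(\tilde c-c)}=-1$ for both $r=1$ and $r=2$, which is impossible.

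We turn to the test functions. Let $\phi_r=1$ near $rT$, and write the canonical form as $E+F$, with $F$ in the commutative ring $\mathcal R=\bbC[[I_1,\dots,I_n,L,\hbar]]$.

\begin{proposition}\label{plateau}
Let $H$ and $\tilde H$ be in canonical form with the same $T$ and $q$. Then $\tilde a_{k,r}(\phi_r)=a_{k,r}(\phi_r)$ for all $k$ and $r$ if and only if $\tilde F-F\in F^2\mathcal R$.
\end{proposition}

\begin{proof}
Suppose $\tilde F-F=RF^2$, and put $R_\epsilon=R(1+\epsilon RF)^{-2}$. Then $Q\sim R_\epsilon(H_\epsilon-E)^2$ along $\gamma$. By i and ii of Proposition \ref{wick}, the right hand side of (\ref{duh}) is $i\hbar\langle(s\phi_r)''R_\epsilon\rangle_\epsilon$, with $R_\epsilon$ realized by Borel's lemma. This is $O(\hbar^\infty)$, because $(s\phi_r)''$ vanishes near $rT$.

Conversely, suppose the numbers agree. Then $\tilde c=c$ as before. If $F$ and $\tilde F$ first differ in degree $d$, Theorem \ref{var} shows that $rTf_0-if_1$ vanishes at $(\lambda_1^r,\dots,\lambda_n^r)$ for every $r\geq1$. The sequences $z^r$ and $rz^r$, for distinct $z\neq0$, are linearly independent, so $f_0=f_1=0$. The part of $\tilde F-F$ of degree $d$ is therefore $RL^2$, with $R$ self-adjoint of degree $d-2$. Replace $H$ by $H+(H-E)R(H-E)$ near $\gamma$. This raises $d$ and preserves the ideal $F^2\mathcal R$, and by the first part it preserves the numbers $a_{k,r}(\phi_r)$. Iterating, we obtain $\tilde F-F\in F^2\mathcal R$.
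\end{proof}

In particular the numbers $a_{k,r}(\phi_r)$ at the single energy $E$ do not distinguish $H$ from $H+(H-E)^2$, whose canonical form is different. The test functions $\phi_r$ do suffice if the expansions (\ref{exp}) are known at all energies near $E$. Indeed, if $\phi$ is supported where $\phi_r=1$, and $\psi$, $\psi_r$ correspond to $\phi$, $\phi_r$, then
\[
\psi\Bigl(\frac{E-H}\hbar\Bigr)=\frac1{2\pi}\int\psi(u)\,\psi_r\Bigl(\frac{E-\hbar u-H}\hbar\Bigr)\,du .
\]
Since the expansions are uniform in the energy, they determine the distributions $a_{k,r}$, and Theorem \ref{main} applies.

\begin{thebibliography}{99}

\bibitem{ch} J. Chazarain, \emph{Formule de Poisson pour les vari\'et\'es riemanniennes}, Invent. Math. 24 (1974), 65--82.

\bibitem{co} Y. Colin de Verdi\`ere, \emph{Spectre du laplacien et longueurs des g\'eod\'esiques p\'eriodiques II}, Compositio Math. 27 (1973), 159--184.

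\bibitem{crr} M. Combescure, J. Ralston and D. Robert, \emph{A proof of the Gutzwiller semiclassical trace formula using coherent states decomposition}, Comm. Math. Phys. 202 (1999), 463--480; arXiv:math-ph/9807005.

\bibitem{dg} J. J. Duistermaat and V. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975), 39--79.

\bibitem{fe} B. Fedosov, \emph{On $G$-trace and $G$-index in deformation quantization}, Lett. Math. Phys. 52 (2000), 29--49.

\bibitem{fr} D. Fried, \emph{Cyclic resultants of reciprocal polynomials}, in Holomorphic Dynamics, Lecture Notes in Math. 1345, Springer, 1988, 124--128.

\bibitem{ga} M. Gaudin, \emph{Une d\'emonstration simplifi\'ee du th\'eor\`eme de Wick en m\'ecanique statistique}, Nuclear Phys. 15 (1960), 89--91.

\bibitem{gu} V. Guillemin, \emph{Wave-trace invariants}, Duke Math. J. 83 (1996), 287--352.

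\bibitem{gp} V. Guillemin and T. Paul, \emph{Some remarks about semiclassical trace invariants and quantum normal forms}, Comm. Math. Phys. 294 (2010), 1--19; arXiv:0901.2994.

\bibitem{gs} V. Guillemin and S. Sternberg, \emph{Semi-classical Analysis}, International Press, 2013.

\bibitem{gut} M. Gutzwiller, \emph{Periodic orbits and classical quantization conditions}, J. Math. Phys. 12 (1971), 343--358.

\bibitem{hp} C. H\'eriveaux and T. Paul, \emph{Recovering the Hamiltonian from spectral data}, arXiv:1202.5102.

\bibitem{is} A. Iantchenko and J. Sj\"ostrand, \emph{Birkhoff normal forms for Fourier integral operators II}, Amer. J. Math. 124 (2002), 817--850.

\bibitem{isz} A. Iantchenko, J. Sj\"ostrand and M. Zworski, \emph{Birkhoff normal forms in semi-classical inverse problems}, Math. Res. Lett. 9 (2002), 337--362; arXiv:math/0201190.

\bibitem{pu} T. Paul and A. Uribe, \emph{The semi-classical trace formula and propagation of wave packets}, J. Funct. Anal. 132 (1995), 192--249.

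\bibitem{sz} J. Sj\"ostrand and M. Zworski, \emph{Quantum monodromy and semi-classical trace formulae}, J. Math. Pures Appl. 81 (2002), 1--33; arXiv:math/0108052.

\bibitem{we} A. Weinstein, \emph{Lectures on Symplectic Manifolds}, CBMS Regional Conf. Ser. in Math. 29, Amer. Math. Soc., 1977.

\bibitem{ze1} S. Zelditch, \emph{Wave invariants at elliptic closed geodesics}, Geom. Funct. Anal. 7 (1997), 145--213.

\bibitem{ze2} S. Zelditch, \emph{Wave invariants for non-degenerate closed geodesics}, Geom. Funct. Anal. 8 (1998), 179--217.

\bibitem{zw} M. Zworski, \emph{Semiclassical Analysis}, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
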